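\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{Minimal Mather discrepancy and the normalized blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\hmld}{\widehat{\operatorname{mld}}}
\newcommand{\hk}{{\widehat k}}
\newcommand{\oY}{{\overline Y}}
\newcommand{\oE}{{\overline E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

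\begin{document}

\begin{abstract}
We give a short and elementary proof of Ishii's characterization of the
points at which the Mather minimal log-discrepancy equals the dimension.
One implication of the original statement is false, as is known.
We prove all the others, together with the corrected form of that one.
The proof makes no use of the codimension formula in the arc space.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $x$ be a closed point of a complex variety $X$ of dimension $n\geq 1$,
and let $\hmld(x;X)=\hmld(x;X,\cO_X)$ be the Mather minimal log-discrepancy
at $x$. Ishii \cite{Is} showed that $\hmld(x;X)\geq n$, and her main theorem
describes the case of equality. Write $\psi_m:X_\infty\to X_m$ and
$\pi:X_\infty\to X$ for the projections of the arc space, and put, for $m\geq1$,
\begin{align*}
\lambda_m&=mn-\dim\psi_m\bigl(\pi^{-1}(x)\bigr),\\
\lambda^0_m&=mn-\dim\psi_m\bigl(\pi^{-1}(x)\setminus(\sing X)_\infty\bigr).
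\end{align*}
Let $Y\to X$ be the blow-up at $x$ and $\oY$ the normalization of $Y$.
Let $E\subset Y$ and $\oE\subset\oY$ be the scheme theoretic fibers over $x$.
We call an irreducible component of a scheme \emph{reduced} if the scheme is
reduced at its generic point. We prove Ishii's theorem in the following form.

\begin{thm}
\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\hmld(x;X)=n$;
\item[(ii)] $\lambda_m=0$ for all $m$;
\item[(iii)] $\lambda^0_m=0$ for all $m$;
\item[(iv)] $\lambda^0_1=0$;
\item[(iv$'$)] $\lambda_1=0$;
\item[(v$'$)] $\oE$ has a reduced irreducible component.
\end{enumerate}
They are implied by the condition
\begin{enumerate}
\item[(v)] some irreducible component of the tangent cone at $x$ is reduced,
\end{enumerate}
and they are equivalent to it if $Y$ is normal at the generic points of $E$.
\end{thm}

In \cite[Theorem 1.1]{Is}, the conditions (i)--(iv) are asserted to be
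equivalent to (v) with no hypothesis on $Y$. This is false: the surface
$z^2=x_1^4+x_2^4$ satisfies (i)--(iv) but not (v) (Example \ref{counter}).
The error is known. It is noted by de Fernex and Tu \cite[Section 2]{dFT},
and Ishii has published a corrigendum \cite{Is2}. We take the corrected
condition (v$'$) from \cite{dFT} and \cite[Section 10]{dFD}; we have not seen
the full text of \cite{Is2}. Theorem \ref{main} thus contains every true
implication of the original statement, and our contribution is only the proof.

The argument of \cite{Is} connects (i) with the other conditions through the
equality $\lambda_m=\lambda^0_m=\hmld(x;X)-n$ for $m\gg0$. This rests on two
results of de Fernex, Ein and Ishii \cite{DEI}: the description of the
components of a contact locus, and the formula for the codimension of a
maximal divisorial set. The argument then studies $1$-jets on a resolution
of $Y$ and computes the fibers of $Y_m\to X_m$ in coordinates.
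De Fernex and Docampo \cite[Section 10]{dFD} indicate another way from (i) to
(v$'$), based on their theory of differentials on the arc space.

We need none of these tools. The equivalence of (i) and (v$'$) is read off
from the Leibniz rule, without arcs. For the remaining conditions a single arc
suffices in each direction. A reduced component of $\oE$ allows us to lift
the generic arc of $(\bA^n,0)$ to $X$, which gives (iii) for all $m$ at once.
Conversely, an arc whose velocity has $n$ algebraically independent
coordinates defines the valuation of a reduced component of $\oE$.
Only textbook facts are used without proof.

Section 2 fixes the notation and collects three short lemmas. Section 3
contains the computation with differential forms. In Section 4 we prove
Theorem \ref{main} and give the counterexample. Varieties are irreducible and
reduced, and transcendence degrees are over $\bC$ unless another field is named.

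Several ingredients have earlier sources. Lemma \ref{center} is the standard
description of the Rees valuations of the maximal ideal. Lemma \ref{bound} is
a case of a lemma of Denef and Loeser \cite[Lemma 4.3]{DL}, and our proof is
their rescaling argument written in terms of fields. The proof of Proposition
\ref{forms} is the usual computation of the discrepancy of a point blow-up,
carried out at an arbitrary divisor. For surfaces, closely related
computations occur in the theory of inner rates; see \cite{BFP} and
\cite[Proposition 4.8]{Ra}. The link between smooth curves on a surface and
reduced components of the fiber over $x$ appears in the work of
Gonzalez-Sprinberg and Lejeune-Jalabert \cite{GL}.

\section{Preliminaries on valuations and arcs}

\noindent
All the conditions are local at $x$. So we assume that $X$ is closed in $\bA^N$
and that $x$ is the origin. The coordinates $x_1,\ldots,x_N$ generate the
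ideal $\fm\subset\cO(X)$ of $x$. We renumber them when convenient, and we
always write
$$u_i=x_i/x_1\qquad(i=2,\ldots,N).$$
A bar over a function denotes its residue class for the valuation at hand.

\begin{say}
\label{basis}
Let $F$ be a prime divisor over $X$, that is, a prime divisor on a normal
variety proper and birational over $X$. Divisors with the same valuation
$\ord_F$ are identified. The local ring $R$ at the generic point of $F$ is a
discrete valuation ring, and $\Omega_R=\Omega_{R/\bC}$ is free of rank $n$.
For a uniformizer $s$ and $y_2,\ldots,y_n\in R$ we have:
\begin{quote}
$ds\wedge dy_2\wedge\cdots\wedge dy_n$ generates $\wedge^n\Omega_R$ if and only if
$\bar y_2,\ldots,\bar y_n$ are algebraically independent.
\end{quote}
Indeed, the quotient of $\Omega_R\otimes\bC(F)$ by $ds$ is
$\Omega_{\bC(F)/\bC}$, and in characteristic zero the $d\bar y_i$ are a basis
of this space exactly when the $\bar y_i$ are a transcendence basis of $\bC(F)$.
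\end{say}

\begin{defn}[\cite{DEI}, \cite{Is}]
\label{mather}
The \emph{Mather discrepancy} $\hk_F$ is the integer such that the forms
$dx_{i_1}\wedge\cdots\wedge dx_{i_n}$ generate the submodule
$s^{\hk_F}\cdot\wedge^n\Omega_R$. We put
$$\hmld(x;X)=\min\{\hk_F+1\mid F\text{ is a prime divisor over $X$ with center }x\}.$$
\end{defn}

These forms generate the image of $\wedge^n\Omega_X\otimes R$. Hence $\hk_F$ is
the coefficient of $F$ in the Mather discrepancy divisor of any resolution
which dominates the Nash blow-up and on which $F$ appears, as in \cite{Is}.

\begin{lem}
\label{center}
Let $v:\bC(X)^*\to\bZ$ be a valuation, trivial on $\bC$, with
$0<v(x_1)\leq v(x_i)$ for all $i$. Then $n-1$ of the residues
$\bar u_2,\ldots,\bar u_N$ are algebraically independent if and only if
$v=q\ord_F$ for an irreducible component $F$ of $\oE$ and an integer $q\geq1$.
\end{lem}

\begin{proof}
By properness $v$ has a center $P$ on $\oY$, and $P\in\oE$. The image of $P$ in
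$Y$ lies in the chart $\spec\bC[x_1,u_2,\ldots,u_N]$ and has residue field
$\bC(\bar u_2,\ldots,\bar u_N)$. As $\oY\to Y$ is finite, the transcendence
degree of this field is $\dim\overline{\{P\}}$. Since $\oE$ has pure dimension
$n-1$, the first condition says that $P$ is the generic point of a component
$F$ of $\oE$. This means that the ring of $v$ dominates the discrete valuation
ring of $F$, that is, $v=q\ord_F$ for an integer $q\geq 1$.
\end{proof}

\begin{say}
\label{arcs}
A point $\alpha\in\pi^{-1}(x)$ is given by a field $K\supset\bC$ and a
$\bC$-algebra homomorphism
$$\alpha^*:\cO(X)\to K[[t]],\qquad x_i\mapsto x_i(t)=\sum_{j\geq1}a_{ij}t^j .$$
The residue field of the point $\psi_m(\alpha)\in X_m$ is
$$K_m(\alpha)=\bC(a_{ij}\mid 1\leq i\leq N,\ 1\leq j\leq m).$$
The dimension of a subset of $X_m$ means that of its closure. So a subset
containing $\psi_m(\alpha)$ has dimension at least $\trdeg K_m(\alpha)$. Moreover,
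\begin{equation}
\label{dim}
\dim\psi_m\bigl(\pi^{-1}(x)\bigr)=\max_{\alpha\in\pi^{-1}(x)}\trdeg K_m(\alpha).
\end{equation}
This is because $\pi^{-1}(x)\to X_m$ is a morphism of affine schemes, and the
image of such a morphism contains the generic points of its closure (every
minimal prime of a subring is a contracted prime).
\end{say}

\begin{lem}[\cite{DL}]
\label{bound}
We have $0\leq\lambda_m\leq\lambda^0_m$ for all $m$.
\end{lem}

\begin{proof}
The second inequality is clear. Fix $\alpha\in\pi^{-1}(x)$ and write
$K_m=K_m(\alpha)$, with $K_0=\bC$. By (\ref{dim}) it suffices to show that
$K_m$ has transcendence degree at most $n$ over $K_{m-1}$ for each $m\geq 1$. Put
$$y_i=t^{-m}\Bigl(x_i(t)-\sum_{j<m}a_{ij}t^j\Bigr),\qquad
B=K_{m-1}[t,y_1,\ldots,y_N]\subset K[[t]].$$
The fraction field of $B$ is generated over $K_{m-1}$ by $t$ and
$\alpha^*\cO(X)$, so $\dim B\leq n+1$. Setting $t=0$ maps the domain $B$ onto
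$K_{m-1}[a_{1m},\ldots,a_{Nm}]$ with non-zero kernel. Hence the latter ring has
dimension at most $n$, and its fraction field is $K_m$.
\end{proof}

\begin{lem}
\label{fat}
If the coefficients $a_{11},\ldots,a_{n1}$ of $\alpha\in\pi^{-1}(x)$ are
algebraically independent, then $\alpha^*$ is injective. In particular,
$\alpha\notin(\sing X)_\infty$.
\end{lem}

\begin{proof}
Let $g$ be a non-zero complex polynomial in $n$ variables whose lowest
homogeneous part $g_d$ has degree $d$. The coefficient of $t^d$ in
$g(x_1(t),\ldots,x_n(t))$ is $g_d(a_{11},\ldots,a_{n1})\neq0$. So the domain
$\cO(X)/\ker\alpha^*$ has transcendence degree $n$, which forces $\ker\alpha^*=0$.
\end{proof}

\section{A lower bound for Mather discrepancy}

\noindent
This section proves the equivalence of (i) and (v$'$).

\begin{prop}
\label{forms}
Every prime divisor $F$ over $X$ with center $x$ satisfies
$$\hk_F+1\geq n\cdot\ord_F(\fm),$$
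with equality if and only if $F$ is an irreducible component of $\oE$.
\end{prop}

\begin{proof}
Let $R$ and $s$ be as in \ref{basis} and put $e=\ord_F(\fm)\geq 1$.
After renumbering, $x_1=\varepsilon s^e$ with $\varepsilon$ a unit of $R$, and
then $u_i\in R$. Since $dx_i=u_i\,dx_1+x_1\,du_i$, the submodule of $\Omega_R$
generated by $dx_1,\ldots,dx_N$ is also generated by
$$dx_1=s^{e-1}(e\varepsilon\,ds+s\,d\varepsilon),\qquad
s^e\,du_2,\ \ldots,\ s^e\,du_N .$$
So $\hk_F$ is the least order of a wedge product of $n$ of these forms.
A product not involving $dx_1$ is divisible by $s^{ne}$. A product involving
$dx_1$ is, up to sign and modulo $s^{ne}$, of the form
$$e\varepsilon\, s^{ne-1}\,ds\wedge du_{i_2}\wedge\cdots\wedge du_{i_n}.$$
Hence $\hk_F\geq ne-1$. As $e\varepsilon$ is a unit, \ref{basis} shows that
equality holds if and only if $n-1$ of the $\bar u_i$ are algebraically
independent. Now apply Lemma \ref{center}.
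\end{proof}

\begin{cor}
\label{mld}
We have $\hmld(x;X)\geq n$, with equality if and only if $\oE$ has a reduced
irreducible component.
\end{cor}

\begin{proof}
By the proposition $\hk_F+1\geq n$, with equality exactly when $F$ is a component
of $\oE$ and $\ord_F(\fm)=1$. Since $\oE$ is defined by $\fm\cO_{\oY}$, the last
condition says that the component $F$ is reduced.
\end{proof}

\section{The characterization by arcs and by the tangent cone}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{mld} gives (i)$\Leftrightarrow$(v$'$). Lemma \ref{bound} gives
$$\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow\text{(iv$'$)}
\qquad\text{and}\qquad
\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(iv$'$)}.$$
The equivalence will therefore follow from
(iv$'$)$\Rightarrow$(v$'$)$\Rightarrow$(iii).

\smallskip
(iv$'$)$\Rightarrow$(v$'$).
By (\ref{dim}) there is an arc $\alpha\in\pi^{-1}(x)$ with $\trdeg K_1(\alpha)=n$.
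After renumbering, $a_{11},\ldots,a_{n1}$ are algebraically independent.
By Lemma \ref{fat}, $\ord_t\circ\,\alpha^*$ extends to a valuation $v$ of
$\bC(X)$, and $v(x_1)=1\leq v(x_i)$ for all $i$. The residue field of $v$ embeds
in $K$, with $\bar u_i\mapsto a_{i1}/a_{11}$. So $\bar u_2,\ldots,\bar u_n$ are
algebraically independent, and Lemma \ref{center} gives $v=q\ord_F$ for a
component $F$ of $\oE$. This component is reduced, because
$q\ord_F(\fm)=v(\fm)=1$.

\smallskip
(v$'$)$\Rightarrow$(iii).
Let $F$ be a reduced component of $\oE$, with generic point $\eta$.
After renumbering, $x_1$ is a uniformizer at $\eta$ and, by Lemma \ref{center},
$\bar u_2,\ldots,\bar u_n$ are algebraically independent. By \ref{basis}, the map
$$\varphi=(x_1,u_2,\ldots,u_n):U\to\bA^n$$
is \'etale on a non-singular affine neighborhood $U\subset\oY$ of $\eta$.
It sends $\eta$ to the generic point of the hyperplane $H=\{0\}\times\bA^{n-1}$.

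Take indeterminates $a_{ij}$ $(1\leq i\leq n,\ j\geq1)$, let $K$ be an algebraic
closure of $\bC(a_{ij})$, and put $\xi_i=\sum_{j\geq1}a_{ij}t^j$. Then
$$\gamma=(\xi_1,\ \xi_2/\xi_1,\ \ldots,\ \xi_n/\xi_1)\in K[[t]]^n$$
is an arc of $\bA^n$, and the $K$-point
$\gamma(0)=(0,a_{21}/a_{11},\ldots,a_{n1}/a_{11})$ lies at the generic point of
$H$. Since $K$ is algebraically closed and $\bC(F)$ is finite over $\bC(H)$,
it lifts to a $K$-point of $U$ at $\eta$. Since $\varphi$ is \'etale, $\gamma$
then lifts to an arc of $U$ through that point.

The image $\alpha$ of this arc in $X$ belongs to $\pi^{-1}(x)$ and satisfies
$x_i(t)=\xi_i$ for $i\leq n$. Thus $\trdeg K_m(\alpha)\geq mn$ for all $m$, and
$\alpha\notin(\sing X)_\infty$ by Lemma \ref{fat}. Hence $\lambda^0_m\leq0$,
and Lemma \ref{bound} gives $\lambda^0_m=0$.

\smallskip
It remains to compare (v) with (v$'$). The tangent cone minus its vertex is a
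locally trivial $\bC^*$-bundle over $E$. So (v) says that the one-dimensional
local domain $\cO_{Y,\zeta}$ has maximal ideal $\fm\cO_{Y,\zeta}$ for some
generic point $\zeta$ of $E$. This ideal is principal, so in that case
$\cO_{Y,\zeta}$ is a discrete valuation ring. Then $\oY\to Y$ is an isomorphism
near $\zeta$, and (v$'$) holds. Conversely, the finite map $\oY\to Y$ sends
generic points of $\oE$ to generic points of $E$. If $Y$ is normal at the
latter, the map is an isomorphism near them, and (v$'$) implies (v).
\end{proof}

\begin{exmp}
\label{counter}
In no dimension $n\geq2$ can the hypothesis on $Y$ be dropped, even for normal
isolated hypersurface singularities. Let $x$ be the origin of
$$X=\{z^2=x_1^4+\cdots+x_n^4\}\subset\bA^{n+1}.$$
The tangent cone is the double hyperplane $z^2=0$, so (v) fails. For each
non-zero $(c_1,\ldots,c_n)\in\bC^n$, choose $c$ with $c^2=\sum c_i^4$. Then
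$$(c_1t,\ \ldots,\ c_nt,\ ct^2)$$
is an arc of $X$ through $x$ which is not contained in $\sing X=\{x\}$.
The $1$-jets of these arcs form a set of dimension $n$. So $\lambda^0_1=0$,
and (i)--(iv) hold.

In the chart $x_i=x_1u_i$, $z=x_1w$, the blow-up $Y$ is given by
$w^2=x_1^2(1+u_2^4+\cdots+u_n^4)$, which is singular along $E$. Adjoining
$w'=w/x_1$ gives its normalization $w'^2=1+u_2^4+\cdots+u_n^4$, on which
$\oE=\{x_1=0\}$ is reduced. Thus a reduced component of the fiber on a higher
model can dominate a non-reduced component of $E$. This is the case missed in
the last step of the proof of (iv)$\Rightarrow$(v) in \cite{Is}.
\end{exmp}

\end{document}
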